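\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}
\title[Generic linear combinations of frame generators]{Generic linear combinations of frame generators in systems of translates}
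\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the integer translates of $m$ functions form a frame for a shift invariant space $V\subseteq L^2(\R^d)$ of length $\ell(V)$. We determine how many linear combinations of these functions are needed to obtain a frame again. If the functions decay, almost every choice of $\ell(V)+\lfloor d/2\rfloor$ combinations works, and this number is optimal. We find the exact decay required in the scale of weighted $L^p$ spaces. Below that threshold there are systems for which no choice of fewer than $m$ combinations works. For arbitrary generators we compute the optimal frame bounds of the new system.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of $L^2(\R^d)$ that contains the integer translates of each of its elements is called a {\it shift invariant space} (SIS). Such spaces are standard models in sampling and approximation \cite{AG01}, and their generators and frames can be described through the Fourier transform \cite{BDR94, Bow00, RS95}. The {\it length} $\ell(V)$ of a SIS $V$ is the least number of functions whose translates span a dense subspace of $V$.

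Let $\Phi=(\phi_1,\dots,\phi_m)$ generate $V$. A matrix $A\in\C^{\ell\times m}$ produces a list $A\Phi$ of $\ell$ linear combinations of the $\phi_j$. No translations are involved, so the new functions keep the support, smoothness and decay common to the old ones. Bownik and Kaiblinger \cite{BK06} proved that $A\Phi$ generates $V$ for almost every $A$ as soon as $\ell\ge\ell(V)$.

Cabrelli, Mosquera and Paternostro \cite{CMP14} studied the same procedure when the translates of $\Phi$ form a frame. Their main theorem characterizes the matrices that preserve the frame property, in terms of the angle between $\Ker A$ and the column spaces of the Gramian of $\Phi$. Paternostro \cite{Pat15} extended it to multiplicatively invariant spaces. The characterization does not tell whether such matrices exist. In fact \cite{CMP14} contains an example with $d=m=2$ and $\ell=\ell(V)=1$ in which there are none. This leaves the following question: for which $\ell$ is the frame property preserved by some matrix, or by almost every matrix?

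We first sharpen the characterization. For arbitrary $\Phi$ we express the optimal frame bounds of $A\Phi$ as the extreme values of $|Av|^2$ on a closed set that depends only on $\Phi$. When $\Phi$ gives a frame, this set defines a compact subset of projective space, whose Hausdorff dimension controls the number of rows that a generic matrix needs.

Our main result, Theorem \ref{thm-main}, answers the question for generators with $w(|x|)\phi_j\in L^p(\R^d)$, where $1\le p\le\infty$ and $w$ is a nondecreasing weight, assumed regular if $p<2$. Only two things can happen. If
\begin{equation}\label{decay}
\int_{\R^d}\frac{dx}{w(|x|)^{p'}}<\infty\quad(\text{for } p\ge2),
\qquad\quad
\int_1^\infty\frac{\log w(t)}{t^2}\,dt=\infty\quad(\text{for } p<2),
\end{equation}
where $1/p+1/p'=1$, then almost every matrix with
$$\ell\ge\ell(V)+\lfloor d/2\rfloor$$
rows preserves the frame property. This bound cannot be lowered, even for smooth compactly supported generators and even if only one matrix is wanted. If \eqref{decay} fails, then for every length and every larger $m$ there are $m$ frame generators for which no matrix with fewer than $m$ rows works. In particular, on the real line \eqref{decay} is exactly the condition under which the theorem of Bownik and Kaiblinger holds for frames. We also find the optimal number of rows in the polynomially weighted Wiener amalgam spaces, where intermediate values occur. Irregular weights for $p<2$ are not classified here; an example shows that \eqref{decay} is not the right condition for them.

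The number $r+\lfloor d/2\rfloor$ is familiar from topology: a complex vector bundle of rank $r$ over a $d$-dimensional complex embeds in a trivial bundle of that rank. Auckly and Kuchment \cite{AK18} used this for $d\le4$ to obtain Parseval frames of exponentially decaying Wannier functions, and Cornean, Monaco and Moscolari \cite{CMM19} gave a construction for $d\le3$. In those works the generators may be chosen freely in the space, while here they must lie in the linear span of given functions. For a smooth Gramian, our upper bound is a general position argument of Whitney type. Most of the work goes into the exact thresholds. For $p\ge2$ the threshold is analogous to the one between Luzin's condition (N) and space filling for Sobolev maps, studied by Haj\l asz and Tyson \cite{HT08} and by Wildrick and Z\"urcher \cite{WZ09}. For $p<2$ the Gramian may be discontinuous, and we use a theorem of Rolin, Speissegger and Wilkie \cite{RSW03} on quasianalytic functions.

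Section \ref{preliminaries} fixes the notation and lists the results that we quote. Section \ref{tools} contains estimates and constructions for matrices and Fourier series. These are applied in Section \ref{results}, where the theorems are stated and proved.

\section{Preliminaries}\label{preliminaries}

We put $Q=[0,1)^d$ and identify it with $\T^d=\R^d/\Z^d$. For $k\in\Z^d$ let $\langle k\rangle=\sqrt d\,(|k|_\infty+1)$, so that $|x|\le\langle k\rangle$ on $k+Q$. Fourier series are written $F(\w)=\sum_kc_k(F)e^{-2\pi ik\cdot\w}$. The letters $c,C$ denote positive constants that may change from line to line.

Throughout, $\Phi=(\phi_1,\dots,\phi_m)$ is a list of functions in $L^2(\R^d)$, not all zero, regarded as a column vector. We write $T_kf=f(\cdot-k)$ and $E(\Phi)=\{T_k\phi_j\}_{k\in\Z^d,\,j\le m}$, and $S(\Phi)$ is the closed span of $E(\Phi)$.

\begin{definition}
The system $E(\Phi)$ is a {\it frame} for $V=S(\Phi)$ with bounds $0<\alpha\le\beta$ if
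$$\alpha\|f\|^2\le\sum_{j,k}|\langle f,T_k\phi_j\rangle|^2\le\beta\|f\|^2\qquad(f\in V).$$
We then call $\Phi$ a list of {\it frame generators} for $V$. The frame is {\it Parseval} if $\alpha=\beta=1$. A matrix $A\in\C^{\ell\times m}$ is {\it good} for $\Phi$ if $S(A\Phi)=S(\Phi)$ and $E(A\Phi)$ is a frame for this space.
\end{definition}

With $\widehat f(\w)=\int f(x)e^{-2\pi i\w\cdot x}dx$, the {\it Gramian} of $\Phi$ is the positive semidefinite matrix
\begin{equation}\label{gram}
G_\Phi(\w)=\sum_{k\in\Z^d}\widehat\Phi(\w+k)\widehat\Phi(\w+k)^*,
\end{equation}
defined for a.e.\ $\w\in\T^d$. Its column space $\Ima G_\Phi(\w)$ is spanned by the vectors $\widehat\Phi(\w+k)$, and $G_{A\Phi}=AG_\Phi A^*$.

\begin{proposition}[\cite{BDR94, Bow00, RS95}]\label{known}
Let $V=S(\Phi)$.
\begin{enumerate}
\item $\ell(V)=\esssup_\w\rk G_\Phi(\w)$.
\item $E(\Phi)$ is a frame for $V$ with bounds $\alpha,\beta$ if and only if the nonzero eigenvalues of $G_\Phi(\w)$ lie in $[\alpha,\beta]$ for a.e.\ $\w$.
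\item A finite list $\Psi$ in $V$ generates $V$ if and only if $\rk G_\Psi=\rk G_\Phi$ a.e. Thus $S(A\Phi)=V$ if and only if $A$ is injective on $\Ima G_\Phi(\w)$ for a.e.\ $\w$.
\end{enumerate}
\end{proposition}

The Zak transform $Zf(\w)=\sum_kf(\cdot+k)|_Q\,e^{-2\pi ik\cdot\w}$ is a unitary map from $L^2(\R^d)$ onto $L^2(\T^d;L^2(Q))$. The numbers $\widehat f(\w+k)$ are the coefficients of $Zf(\w)$ in the orthonormal basis $\{e^{2\pi i(\w+k)\cdot x}\}_k$ of $L^2(Q)$. Hence
\begin{equation}\label{zak}
[G_\Phi(\w)]_{ij}=\langle Z\phi_i(\w),Z\phi_j(\w)\rangle_{L^2(Q)}\quad\text{for a.e. }\w.
\end{equation}

Let $\PP^{m-1}$ be the space of complex lines $[u]$ in $\C^m$, with the metric $\rho([u],[v])=\min_{|z|=1}|u-zv|$ for unit vectors $u,v$. For a subspace $J\subseteq\C^m$, $\PP(J)$ is the set of lines in $J$. If $x=[u]$ and $|u|=1$ we write $|Ax|=|Au|$; this function of $x$ is Lipschitz with constant $\|A\|$. The bi-Lipschitz map $[u]\mapsto uu^*$ identifies $\PP^{m-1}$ with a real algebraic set. Hausdorff measure and dimension are denoted by $\mathcal H^s$ and $\dim_H$.

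Finally, let $\mu=(\mu_n)$ be a sequence with
\begin{equation}\label{qa}
1\le\mu_1\le\mu_2\le\cdots,\qquad\sum_n\frac1{n\mu_n}=\infty .
\end{equation}
Let $C\{\mu\}$ be the algebra of smooth functions on $\R^d$ for which there is $C$ such that $\|\partial^\gamma f\|_\infty\le C^{n+1}n!\,\mu_1\cdots\mu_n$ whenever $|\gamma|=n$. By the Denjoy--Carleman theorem, a function in $C\{\mu\}$ that vanishes on a nonempty open set is zero. The next result is needed only for $p<2$.

\begin{theorem}[\cite{RSW03}]\label{thm-rsw}
If \eqref{qa} holds, the expansion of the real field by the restrictions to $[-1,1]^d$ of the real valued functions in $C\{\mu\}$ is o-minimal.
\end{theorem}

We use it through the following properties of o-minimal structures \cite{vdD98}. A definable set is a finite union of $C^1$ submanifolds, so its dimension equals its Hausdorff dimension. This dimension does not increase on taking the closure or the image under a definable map.

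\section{Kernels of matrices and ranges of Fourier series}\label{tools}

A matrix will turn out to be good when its kernel misses a certain compact subset of $\PP^{m-1}$, built from the range of a Fourier series. We first decide when a generic kernel misses a compact set, and then study how large such a range can be.

The first statement is a complex version of the Marstrand--Mattila intersection theorems, proved by the usual covering and energy methods (see \cite{Mat95}).

\begin{proposition}\label{prop-kernel}
Let $X\subseteq\PP^{m-1}$ be compact and nonempty, let $\ell\ge1$, and put $\mathcal B=\{A\in\C^{\ell\times m}:\PP(\Ker A)\cap X\ne\emptyset\}$. If $\mathcal H^{2\ell}(X)=0$, then $\mathcal B$ has Lebesgue measure zero. If $\dim_HX>2\ell$, then $\mathcal B$ has positive measure.
\end{proposition}

\begin{proof}
Let $A$ have independent standard complex Gaussian entries. For a unit vector $u$, $Au$ is a standard Gaussian vector in $\C^\ell$. So $\Pr(|Au-b|\le\eps)\le C\eps^{2\ell}$ for all $b$ and $\eps$, and $\Pr(|Au|\le\eps)\ge c\eps^{2\ell}$ for $\eps\le1$.

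If $\mathcal H^{2\ell}(X)=0$, cover $X$ by balls with centers $x_i$ and radii $\eps_i$ such that $\sum\eps_i^{2\ell}<\delta$. If $A\in\mathcal B$ and $\|A\|\le L$, then $|Ax_i|\le L\eps_i$ for some $i$. This has probability at most $CL^{2\ell}\delta$. Let $\delta\to0$ and then $L\to\infty$.

If $\dim_HX>2\ell$, Frostman's lemma gives a probability measure $\nu$ on $X$ with $\iint\rho(x,y)^{-2\ell}d\nu\,d\nu<\infty$. Put $Y_\eps=\nu\{x:|Ax|\le\eps\}$ for $\eps\le1$, so that $\mathbb EY_\eps\ge c\eps^{2\ell}$. For distinct lines $x=[u]$, $y=[v]$ with unit representatives, write $v=au+su'$, where $u'\perp u$ is a unit vector and $s=\sqrt{1-|a|^2}\ge\rho(x,y)/\sqrt2$. Since $Au$ and $Au'$ are independent,
$$\Pr(|Ax|\le\eps,\ |Ay|\le\eps)\le C\eps^{4\ell}\rho(x,y)^{-2\ell}.$$
Thus $\mathbb EY_\eps^2\le C\eps^{4\ell}$, and the Cauchy--Schwarz inequality gives $\Pr(Y_\eps>0)\ge c$. The events $\{\min_X|Ax|\le\eps\}$ therefore have probability at least $c$, and they decrease to $\mathcal B$ as $\eps\to0$.
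\end{proof}

Let $\D_n$ be the partition of $Q$ into dyadic cubes of side $2^{-n}$, and let $\osc_RF$ be the diameter of $F(R)$. As is customary for Sobolev maps (see for instance \cite{Kau00}), we measure the range of $F$ by summing oscillations. Put $I_0=\{k\in\Z^d:|k|\le1\}$ and $I_j=\{k\in\Z^d:2^{j-1}<|k|\le2^j\}$ for $j\ge1$.

\begin{proposition}\label{prop-osc}
Let $q\ge2$ and $d<q<\infty$. Let $F$ be a Fourier series on $\T^d$ with coefficients in a Hilbert space, and put $a_k=\|c_k(F)\|$. Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $\sum_j2^{jd/2}\|a\|_{\ell^2(I_j)}<\infty$;
\item $((1+|k|)^sa_k)_k\in\ell^p$, where $1\le p\le\infty$, $s>d/p'$ and $s\ge d/q$.
\end{enumerate}
Then $F$ is continuous and
\begin{equation}\label{osc}
\lim_{n\to\infty}\sum_{R\in\D_n}(\osc_RF)^q=0.
\end{equation}
\end{proposition}

\begin{proof}
In both cases $\sum a_k<\infty$ by H\"older's inequality. So $F=\sum_jF_j$ uniformly, where $F_j$ is the part of the series with $k\in I_j$. Fix $t\in[q,\infty]$, to be chosen below, and put $b_j=2^{jd/q}\|F_j\|_{L^t}$.

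For $R'\in\D_j$ let $M_{R'}=\sup_{R'}(\|F_j\|+2^{-j}\|\nabla F_j\|)$. We have $F_j=F_j*2^{jd}g(2^j\cdot)$, where $g$ is a Schwartz function with $\widehat g=1$ on the unit ball. Hence, for every $y\in R'$,
$$M_{R'}\le C\int_{\R^d}2^{jd}(1+2^j|y-z|)^{-d-1}\|F_j(z)\|\,dz.$$
Taking $L^t(Q)$ norms in $y$ gives the Plancherel--P\'olya inequality
$$\|(M_{R'})_{R'\in\D_j}\|_{\ell^t}\le C2^{jd/t}\|F_j\|_{L^t}.$$
Now let $R\in\D_n$. If $j\le n$ and $R\subseteq R'\in\D_j$, then $\osc_RF_j\le C2^{j-n}M_{R'}$, and each $R'$ contains $2^{(n-j)d}$ such cubes $R$. If $j>n$, then $\osc_RF_j\le2\max_{R'\subseteq R}M_{R'}$. Therefore
$$\|(\osc_RF_j)_{R\in\D_n}\|_{\ell^t}\le C\|F_j\|_{L^t}\cdot
\begin{cases}2^{j-n}2^{nd/t},&j\le n,\\ 2^{jd/t},&j>n.\end{cases}$$
Passing from $\ell^t$ to $\ell^q$ costs a factor $2^{nd(1/q-1/t)}$. Summing over $j$, we obtain
$$\Big(\sum_{R\in\D_n}(\osc_RF)^q\Big)^{1/q}\le C\sum_{j\le n}2^{-(n-j)(1-d/q)}b_j+C\sum_{j>n}2^{-(j-n)(d/q-d/t)}b_j .$$
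Since $q>d$, the right hand side tends to zero if $t=q$ and $\sum b_j<\infty$. It also does so if $t>q$ and $b_j\to0$.

The Hausdorff--Young inequality, which is valid for Hilbert space coefficients, gives $b_j\le2^{jd/q}\|a\|_{\ell^{t'}(I_j)}$. In case (a) take $t=q$. By H\"older's inequality $b_j\le C2^{jd/2}\|a\|_{\ell^2(I_j)}$, which is summable. In case (b) with $p'\le q$, take $t=q$ again. Then $b_j\le C2^{jd/p'}\|a\|_{\ell^p(I_j)}\le C2^{j(d/p'-s)}$, which is summable. In case (b) with $p'>q$, take $t=p'$. Then $b_j\le2^{js}\|a\|_{\ell^p(I_j)}$, which tends to zero because $p<\infty$.
\end{proof}

In the opposite direction, call $u:\T^d\to\C^{n+1}$ a {\it filling map} if it is continuous and nowhere zero, and $\w\mapsto[u(\w)]$ is onto $\PP^n$. We give three constructions. The first iterates the map in \cite[Example 4.12]{CMP14}. The second is a variant of Schoenberg's curve \cite{Sch38}. The third adapts to Fourier majorants the idea, used in \cite{HT08, WZ09}, of adding peaks of small norm.

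\begin{proposition}\label{prop-fill}
Let $n\ge0$.
\begin{enumerate}[\upshape(a)]
\item If $2n\le d$, there is a filling trigonometric polynomial $u$ with $|u|=1$.
\item If $s\ge0$ and $2ns<d$, there is a filling map $u$ such that $|u|=1$ and $\sum_k(1+|k|)^s|c_k(u)|<\infty$.
\item If $\eta:[0,\infty)\to(0,\infty)$ is nonincreasing and $\int_{\R^d}\eta(|x|)\,dx=\infty$, there is a filling map $u$ with $|c_k(u)|\le C\eta(\langle k\rangle)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$ take $u=1$. Assume $n\ge1$.

(a) Define trigonometric polynomials $U_n:\T^{2n}\to\C^{n+1}$ by $U_0=1$ and
$$U_n(y,\theta,\tau)=\big(\cos(2\pi\theta)\,U_{n-1}(y),\ \sin(2\pi\theta)\,e^{2\pi i\tau}\big).$$
By induction, $|U_n|=1$ and every unit vector is a unimodular multiple of a value of $U_n$. Take $u(\w)=U_n(\w_1,\dots,\w_{2n})$.

(b) The norm $\|f\|_s=\sum_k(1+|k|)^s|c_k(f)|$ defines a Banach algebra. Choose an integer $M\ge2$ so large that $b=M^d$ and $\lambda=2M^{2n}$ satisfy $\lambda^s<b$. The closed cubes
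$$R_\nu=\lambda^{-1}(2\nu+[0,1]^d),\qquad\nu\in\{0,\dots,M^{2n}-1\}^d,$$
are disjoint in $\T^d$, and there are $b^{2n}$ of them. Fix a bijection $\nu\mapsto z_\nu$ onto $\{0,\dots,b-1\}^{2n}$ and a smooth $g:\T^d\to\R^{2n}$ that equals $z_\nu$ on $R_\nu$. Put
$$f(\w)=\sum_{j\ge1}b^{-j}g(\lambda^{j-1}\w).$$
Then $\|f\|_s\le\|g\|_s\sum_jb^{-j}\lambda^{js}<\infty$. Every $y\in[0,1]^{2n}$ has an expansion $y=\sum_{j\ge1}b^{-j}z_{\nu_j}$. The point $\w=\sum_{j\ge1}2\nu_j\lambda^{-j}$ satisfies $\lambda^{j-1}\w\in R_{\nu_j}$ modulo $\Z^d$ for all $j$, so $f(\w)=y$. Hence $u=U_n\circ f$ is a filling map. Its entries are finite linear combinations of exponentials of elements of the algebra, so $\|u\|_s<\infty$.

(c) Put $\|f\|_\eta=\sup_k|c_k(f)|/\eta(\langle k\rangle)$ and
$$P_M(\w)=\frac1{\Sigma_M}\sum_{|k|_\infty\le M}\eta(\langle k\rangle)e^{-2\pi ik\cdot\w},\qquad\Sigma_M=\sum_{|k|_\infty\le M}\eta(\langle k\rangle).$$
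By the integral test $\Sigma_M\to\infty$. Thus $\|P_M\|_\eta\to0$, while $|P_M|\le1=P_M(0)$. Since $\eta$ is nonincreasing, $P_M$ is a convex combination of the kernels
$$D_N(\w)=(2N+1)^{-d}\sum_{|k|_\infty\le N}e^{-2\pi ik\cdot\w},\qquad 0\le N\le M,$$
and the coefficient of $D_N$ is at most $(2N+1)^d\eta(0)/\Sigma_M$. We have $|D_N|\le1$, and $D_N\to0$ uniformly outside each neighborhood of $0$ in $\T^d$. So $P_M\to0$ uniformly there too.

Consequently, given finitely many distinct points $\w_i$, vectors $z_i$ with $|z_i|\le\delta$, and $\eps>0$, the polynomial $g=\sum_iz_iP_M(\cdot-\w_i)$ satisfies, for large $M$,
\begin{equation}\label{peak}
\|g\|_\infty\le\delta+\eps,\qquad|g(\w_i)-z_i|<\eps,\qquad\|g\|_\eta<\eps .
\end{equation}

Let $\mathbb S$ be the unit sphere of $\C^{n+1}$ and $\delta_j=2^{-j}/10$. We construct trigonometric polynomials $u_j$ such that every point of $\mathbb S$ is at distance less than $\delta_j$ from the range of $u_j$. To get $u_0$, take a closed curve in $\mathbb S$ through a finite $\delta_0/2$-net, and approximate it with error less than $\delta_0/2$ by a trigonometric polynomial in the first variable. Then $|u_0|\ge1-\delta_0$.

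Given $u_j$, let $\{v_i\}$ be a finite $\delta_{j+1}/2$-net of $\mathbb S$. The sets $\{|u_j-v_i|<\delta_j\}$ are open and nonempty, so we can pick distinct points $\w_i$ in them. Apply \eqref{peak} with $z_i=v_i-u_j(\w_i)$, $\delta=\delta_j$ and $\eps=\delta_{j+1}/2$. Then $u_{j+1}=u_j+g$ has the required property, $\|u_{j+1}-u_j\|_\infty\le2\delta_j$ and $\|u_{j+1}-u_j\|_\eta\le\delta_j$.

The uniform limit $u$ satisfies $\|u\|_\eta<\infty$ and $|u|\ge1-5\delta_0=1/2$. Its range is compact and comes arbitrarily close to each point of $\mathbb S$, so it contains $\mathbb S$.
\end{proof}

The last two lemmas concern the second condition in \eqref{decay}.

\begin{definition}
A {\it weight} is a nondecreasing function $w:[0,\infty)\to[1,\infty)$, and $L^p_w$ is the space of functions $f$ with $w(|x|)f\in L^p(\R^d)$. The weight is {\it regular} if on some half-line $[T,\infty)$ it is $C^1$, $w'(t)/w(t)$ is nonincreasing and $tw'(t)/w(t)$ is nondecreasing.
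\end{definition}

For example, $(1+t)^s$ with $s\ge0$, $e^{at^b}$ with $a>0$ and $0<b\le1$, and $e^{t/\log(e+t)}$ are regular weights.

\begin{lemma}\label{lem-qa}
Let $w$ be a regular weight with $\int_1^\infty t^{-2}\log w(t)\,dt=\infty$. There is a sequence $\mu$ satisfying \eqref{qa} such that $\widehat f\in C\{\mu\}$ for all $f\in L^p_w$, $1\le p\le\infty$.
\end{lemma}

\begin{proof}
We may assume $T\ge1$. Put $\nu(t)=tw'(t)/w(t)$. By Tonelli's theorem,
$$\int_T^\infty\frac{\nu(t)}{t^2}\,dt=\int_T^\infty\frac{\log w(t)-\log w(T)}{t^2}\,dt=\infty ,$$
so $\nu(t)\to\infty$. Fix an integer $N>\max\{d,\nu(T)\}$. For $n\ge N$ let $t_n$ be the first point of $[T,\infty)$ where $\nu=n$. The numbers $\tau_n=t_n/n=w(t_n)/w'(t_n)$ are nondecreasing, and
$$\sum_{n\ge N}\frac1{n\tau_n}=\int_T^\infty\frac{\#\{n\ge N:t_n\le t\}}{t^2}\,dt\ge\int_T^\infty\frac{\nu(t)-N}{t^2}\,dt=\infty.$$
Hence $\mu_n=\tau_{N+n}/\tau_N$ satisfies \eqref{qa}.

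The logarithmic derivative of $t^n/w(t)$ is $(n-\nu(t))/t$. So $L_n=\sup_{t\ge T}t^n/w(t)$ is attained at $t_n$, and $L_n\le t_nL_{n-1}$ for $n>N$. This gives $L_{N+n}\le C^{n+1}n!\,\mu_1\cdots\mu_n$. The lemma now follows from
$$\int|x|^n|f|\le T^n\int_{|x|\le T}|f|+L_{N+n}\|f\|_{L^p_w}\big\||x|^{-N}\big\|_{L^{p'}(|x|\ge T)}.\qedhere$$
\end{proof}

When the integral converges, Ingham's construction \cite{Ing34} provides cutoff functions.

\begin{lemma}\label{lem-cutoff}
Let $w$ be a weight with $\int_1^\infty t^{-2}\log w(t)\,dt<\infty$, and let $K$ be a compact subset of an open cube $\Omega\subseteq Q$. There is a continuous $\chi:\T^d\to[0,1]$, equal to $1$ on $K$ and compactly supported in $\Omega$, with $\sum_kw(\langle k\rangle)|c_k(\chi)|<\infty$.
\end{lemma}

\begin{proof}
Put $\sigma(t)=\log\big(w(\sqrt d\,(t+1))(1+t)^{d+1}\big)$ and $t_n=\inf\{t\ge1:\sigma(t)\ge n\}$ for $n\ge1$. Then $\sum_n1/t_n\le\int_1^\infty\sigma(t)t^{-2}dt<\infty$. Let $\zeta$ be the infinite convolution of the uniform probability measures on $[-1/t_n,1/t_n]^d$, $n>N$. Its support shrinks to the origin as $N\to\infty$.

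If $k\ne0$ and $n\le\sigma(|k|_\infty)$, then $t_n\le|k|_\infty$, and the $n$-th factor of $\widehat\zeta(k)$ has modulus at most $1/(2\pi)<1/e$. So $|\widehat\zeta(k)|\le e^{N+1-\sigma(|k|_\infty)}$ and $\sum_kw(\langle k\rangle)|\widehat\zeta(k)|<\infty$. Take $\chi=\zeta*\mathbf 1_R$, where $R\subset\Omega$ is a closed cube with $K$ in its interior and $N$ is large.
\end{proof}

\section{Main results}\label{results}

Our starting point is the following characterization.

\begin{theorem}[{\cite[Theorem 4.4]{CMP14}}]\label{thm-cmp}
Let $\Phi$ be a list of $m$ frame generators for $V$, and let $\ell(V)\le\ell\le m$. A matrix $A\in\C^{\ell\times m}$ is good if and only if $S(A\Phi)=V$ and the sine of the Friedrichs angle between $\Ker A$ and $\Ima G_\Phi(\w)$ is essentially bounded away from zero.
\end{theorem}

We replace the family of subspaces in this statement by a single closed set. For arbitrary $\Phi$ consider the ellipsoids
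$$\mathcal E(\w)=\{G_\Phi(\w)^{1/2}u:\ u\in\Ima G_\Phi(\w),\ |u|=1\}.$$
Let $K_\Phi$ be the smallest closed subset of $\C^m$ that contains $\mathcal E(\w)$ for a.e.\ $\w$. It exists: from a countable base of $\C^m$, take the open sets that miss $\mathcal E(\w)$ for a.e.\ $\w$, and remove their union. In the next result $E(\Phi)$ need not be a frame or even a Bessel sequence.

\begin{theorem}\label{thm-bounds}
Let $V=S(\Phi)$, $A\in\C^{\ell\times m}$ and $0<\alpha\le\beta$. Then $E(A\Phi)$ is a frame for $V$ with bounds $\alpha,\beta$ if and only if $\alpha\le|Av|^2\le\beta$ for all $v\in K_\Phi$. Thus the optimal bounds are the infimum and the supremum of $|Av|^2$ on $K_\Phi$.
\end{theorem}

\begin{proof}
Let $B(\w)$ be the restriction of $AG_\Phi(\w)^{1/2}$ to $\Ima G_\Phi(\w)$, so that $G_{A\Phi}=BB^*$. By Proposition \ref{known}, $E(A\Phi)$ is a frame for $V$ with bounds $\alpha,\beta$ exactly when, for a.e.\ $\w$, $B$ is injective and the nonzero eigenvalues of $BB^*$ lie in $[\alpha,\beta]$. This means that all eigenvalues of $B^*B$ lie in $[\alpha,\beta]$. Equivalently, $\mathcal E(\w)$ is contained in the closed set $\{v:\alpha\le|Av|^2\le\beta\}$.
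\end{proof}

Suppose now that $E(\Phi)$ is a frame. Taking $A=I$ shows that $K_\Phi$ is compact and does not contain $0$. So
$$X_\Phi=\{[v]:v\in K_\Phi\}\subseteq\PP^{m-1}$$
is compact, and it contains $\PP(\Ima G_\Phi(\w))$ for a.e.\ $\w$. It is the smallest closed set with this property. Indeed, if $X'$ is another one, then $\{v\in K_\Phi:[v]\in X'\}$ is closed and contains almost every $\mathcal E(\w)$, so it equals $K_\Phi$.

\begin{theorem}\label{thm-dim}
Let $\Phi$ be a list of $m$ frame generators and let $\ell\ge1$.
\begin{enumerate}
\item $A\in\C^{\ell\times m}$ is good if and only if $\PP(\Ker A)\cap X_\Phi=\emptyset$. The good matrices form an open set.
\item If $\mathcal H^{2\ell}(X_\Phi)=0$, almost every $A\in\C^{\ell\times m}$ is good. This is always so for $\ell\ge m$.
\item If $\dim_HX_\Phi>2\ell$, the matrices that are not good have positive measure.
\end{enumerate}
\end{theorem}

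\begin{proof}
By Theorem \ref{thm-bounds} and compactness, $A$ is good exactly when $\min_{K_\Phi}|Av|>0$, and this minimum is continuous in $A$. This proves (1). The rest is Proposition \ref{prop-kernel}, together with $\dim_H\PP^{m-1}=2m-2$.
\end{proof}

\begin{remark}
Item (1) is equivalent to Theorem \ref{thm-cmp}. By (2) and (3), the least $\ell$ for which almost every matrix is good equals $\lfloor\frac12\dim_HX_\Phi\rfloor+1$, except that it may be one less when $\dim_HX_\Phi$ is a positive even integer.

Every nonempty compact set $X\subseteq\PP^{m-1}$ is of the form $X_\Phi$. To see this, take unit vectors $v_i$ whose lines form a dense subset of $X$, take disjoint cubes $\Omega_i\subseteq Q$, and put $\widehat\Phi=\sum_iv_i\mathbf 1_{\Omega_i}$.
\end{remark}

The size of $X_\Phi$ is thus unrestricted in general. Our main theorem shows exactly how much decay is needed to restrict it.

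\begin{theorem}\label{thm-main}
Let $d\ge1$, $1\le r\le m$, $1\le p\le\infty$, and let $w$ be a weight. Put $\ell_0=\min\{m,\ r+\lfloor d/2\rfloor\}$.
\begin{enumerate}
\item Assume \eqref{decay}, and if $p<2$ assume that $w$ is regular. Let $\Phi$ be a list of $m$ frame generators in $L^p_w$ for a SIS of length $r$. Then for every $\ell\ge\ell_0$ the good matrices form an open set of full measure in $\C^{\ell\times m}$.
\item There is a list of $m$ Parseval frame generators in $C_c^\infty(\R^d)$, for a SIS of length $r$, that has no good matrix with fewer than $\ell_0$ rows.
\item If \eqref{decay} fails, there is a list of $m$ frame generators in $L^p_w$, for a SIS of length $r$, that has no good matrix with fewer than $m$ rows.
\end{enumerate}
\end{theorem}

Two lemmas connect the theorem with Section \ref{tools}.

\begin{lemma}\label{lem-cover}
Let $\Phi$ be a list of frame generators for a SIS of length $r$, and suppose that $q=2(\ell-r+1)>d$. If $F=Z\Phi:\T^d\to L^2(Q)^m$ is continuous and satisfies \eqref{osc}, then $\mathcal H^{2\ell}(X_\Phi)=0$.
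\end{lemma}

\begin{proof}
Write $G=G_\Phi$ and let $\alpha$ be a lower frame bound. Let $\Omega$ be a set of full measure on which \eqref{zak} holds, $\rk G\le r$, and the nonzero eigenvalues of $G$ are at least $\alpha$. Since $F$ is bounded, $\|G(\w)-G(\w')\|\le C\|F(\w)-F(\w')\|$ on $\Omega$. For $R\in\D_n$ choose $\w_R\in R\cap\Omega$ and put $\eps_R=\osc_RF+2^{-n}$. As $q>d$, we have $\sum_R\eps_R^q\to0$.

Let $\w\in R\cap\Omega$ and let $v\in\Ima G(\w)$ be a unit vector. Then $v=G(\w)y$ with $|y|\le1/\alpha$, so $|v-G(\w_R)y|\le C\eps_R$. For large $n$ it follows that $[v]$ is within $C\eps_R$ of $\PP(\Ima G(\w_R))$. The latter is a projective space of real dimension at most $2(r-1)$, so it has an $\eps_R$-net with at most $C\eps_R^{-2(r-1)}$ points.

Take the closed balls of radius $C\eps_R$ around these points, for all $R\in\D_n$. Their union is closed and contains $\PP(\Ima G(\w))$ for every $\w\in\Omega$, so it contains $X_\Phi$. The sum of the $2\ell$-th powers of the radii is at most $C\sum_R\eps_R^{2\ell-2(r-1)}=C\sum_R\eps_R^q$, which tends to zero.
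\end{proof}

\begin{lemma}\label{lem-example}
Let $u:\T^d\to\C^{n+1}$ be a filling map, $r\ge1$ and $m\ge r+n$. There is a list $\Phi$ of $m$ smooth frame generators for a SIS of length $r$ that has no good matrix with fewer than $r+n$ rows, and satisfies
$$|\Phi(x)|\le C|c_k(u)|\qquad(x\in k+Q,\ k\ne0).$$
If $|u|=1$, the frame is Parseval.
\end{lemma}

\begin{proof}
Take orthonormal functions $h_1,\dots,h_r\in C_c^\infty((0,1)^d)$ and put
$$\Phi=\Big(\sum_kc_k(u)T_kh_1,\ h_2,\dots,h_r,\ 0,\dots,0\Big),$$
where the first block has $n+1$ entries. By \eqref{zak}, $G_\Phi=uu^*\oplus I_{r-1}\oplus0$. Proposition \ref{known} gives the frame property and the length.

Let $J=\C^{r+n}\times\{0\}\subseteq\C^m$. For $(a,z)\in\C\times\C^{r-1}$ different from zero, the closed set $X_\Phi$ contains $[(au(\w),z,0)]$ for a.e.\ $\w$, and hence for every $\w$ by continuity. Since $u$ is filling, $X_\Phi=\PP(J)$. The kernel of a matrix with fewer than $r+n$ rows meets $J$ nontrivially, so the matrix is not good.
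\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Theorem \ref{thm-dim}, to prove (1) it suffices to show that $\mathcal H^{2\ell}(X_\Phi)=0$ when $\ell\ge r+\lfloor d/2\rfloor$. This inequality says that $q=2(\ell-r+1)>d$.

\smallskip
{\it Item (1) for $p\ge2$.} The coefficients of $Z\Phi$ have norms $a_k=\|\Phi\|_{L^2(k+Q)}$. For large $j$, the cubes $k+Q$ with $k\in I_j$ lie in $\Gamma_j=\{2^{j-2}\le|x|\le2^{j+1}\}$. By H\"older's inequality,
$$2^{jd/2}\|a\|_{\ell^2(I_j)}\le C\,\frac{2^{jd/p'}}{w(2^{j-2})}\,\|w(|\cdot|)\Phi\|_{L^p(\Gamma_j)}.$$
The quotients form a sequence in $\ell^{p'}$, by \eqref{decay} and the monotonicity of $w$. The norms form a sequence in $\ell^p$, because the $\Gamma_j$ have bounded overlap. So Proposition \ref{prop-osc}(a) applies, and Lemma \ref{lem-cover} gives $\mathcal H^{2\ell}(X_\Phi)=0$.

\smallskip
{\it Item (1) for $p<2$.} By Lemma \ref{lem-qa}, the entries of $\widehat\Phi$ belong to an algebra $C\{\mu\}$ with $\mu$ as in \eqref{qa}. Since $G_\Phi$ has rank $r$ on a set of positive measure, there are $k_1,\dots,k_r\in\Z^d$ such that the $m\times r$ matrix
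$$B(\w)=\big(\widehat\Phi(\w+k_1),\dots,\widehat\Phi(\w+k_r)\big)$$
has an $r\times r$ minor $\Delta\in C\{\mu\}$ that is not identically zero. The set $\{\w\in Q:\Delta(\w)=0\}$ has empty interior, and it is definable in the structure of Theorem \ref{thm-rsw}. Hence it has measure zero. As $\rk G_\Phi\le r$, it follows that $\Ima G_\Phi(\w)=\Ima B(\w)$ for a.e.\ $\w\in Q$.

Thus $X_\Phi$ lies in the closure of the image of the definable map
$$\{\w\in Q:\Delta(\w)\ne0\}\times\PP^{r-1}\to\PP^{m-1},\qquad(\w,[z])\mapsto[B(\w)z].$$
Therefore $\dim_HX_\Phi\le d+2(r-1)<2\ell$.

\smallskip
{\it Item (2).} Apply Lemma \ref{lem-example} to the polynomial of Proposition \ref{prop-fill}(a) with $n=\ell_0-r$.

\smallskip
{\it Item (3) for $p\ge2$.} We use only that $p>1$ and $\int w(|x|)^{-p'}dx=\infty$. Put
$$\Lambda(t)=1+\int_{|x|\le t}w(|x|)^{-p'}dx,\qquad\eta(t)=\frac{w(t)^{-p'}}{\Lambda(t)}.$$
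Then $\eta$ is nonincreasing and $\int\eta(|x|)\,dx=\int_0^\infty\Lambda'/\Lambda=\infty$. If $p<\infty$, the identity $pp'=p+p'$ gives $\int(w\eta)(|x|)^p\,dx=\int_0^\infty\Lambda'/\Lambda^p<\infty$. If $p=\infty$, then $w\eta\le1$. Apply Lemma \ref{lem-example} to the map of Proposition \ref{prop-fill}(c) with $n=m-r$. The resulting generators satisfy $|\Phi(x)|\le C\eta(|x|)$, so they belong to $L^p_w$.

\smallskip
{\it Item (3) for $p<2$.} Let $\Omega_i\subseteq Q$, $i\ge1$, be disjoint open cubes, and let $(v_i)$ be dense in the unit sphere of $\C^{m-r+1}$. Put $\chi_{i0}=0$. By Lemma \ref{lem-cutoff}, choose successively cutoffs $\chi_{ij}$, $j\ge1$, compactly supported in $\Omega_i$, such that $\chi_{ij}=1$ on the support of $\chi_{i,j-1}$ and the sets $\{\chi_{ij}=1\}$ exhaust $\Omega_i$. Let $\theta_{ij}=\chi_{ij}-\chi_{i,j-1}$. At each point of $\Omega_i$ the $\theta_{ij}$ are nonnegative, add up to $1$, and at most two of them are nonzero. So $\lambda_i=\sum_j\theta_{ij}^2$ lies between $1/2$ and $1$ on $\Omega_i$.

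Take pairwise disjoint cubes in $Q$, one cube $R_{ij}$ for each $i,j\ge1$ and $r-1$ further ones. Let $h_{ij}$ and $h_2,\dots,h_r$ be their indicator functions, normalized in $L^2$. Put $g_{ij}=\sum_kc_k(\theta_{ij})T_kh_{ij}$. Then
$$\|g_{ij}\|_{L^p_w}\le|R_{ij}|^{1/p-1/2}\sum_kw(\langle k\rangle)|c_k(\theta_{ij})|.$$
Since $p<2$, we can choose $R_{ij}$ so small that this is at most $2^{-i-j}$. The $g_{ij}$ are orthogonal and $\sum_{i,j}\|g_{ij}\|_2^2=\sum_{i,j}\|\theta_{ij}\|_2^2\le1$. Hence the entries of
$$\Phi=\Big(\sum_{i,j}v_ig_{ij},\ h_2,\dots,h_r\Big)$$
belong to $L^2\cap L^p_w$. By \eqref{zak}, $G_\Phi=\lambda_iv_iv_i^*\oplus I_{r-1}$ on $\Omega_i$, and $G_\Phi=0\oplus I_{r-1}$ outside these cubes. So $\Phi$ is a list of frame generators for a SIS of length $r$. The density of $(v_i)$ gives $X_\Phi=\PP^{m-1}$, and only injective matrices are good.
\end{proof}

The case $d=1$, $p=2$ produces frame generators of minimal cardinality.

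\begin{corollary}
Let $\Phi$ be a list of $m$ frame generators for $V\subseteq L^2(\R)$, with $\int|x|^{1+\eps}|\Phi(x)|^2dx<\infty$ for some $\eps>0$. Then $E(A\Phi)$ is a frame for $V$ for almost every $A\in\C^{\ell(V)\times m}$. For $\eps=0$ and any $m$, it can happen that $\ell(V)=1$ and no matrix with fewer than $m$ rows is good.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-main} with $w(t)=(1+t)^{(1+\eps)/2}$.
\end{proof}

In Theorem \ref{thm-main} the number of extra generators is either $\lfloor d/2\rfloor$ or unbounded. The values in between appear in the Wiener amalgam spaces
$$W^p_s=\Big\{f:\ \big((1+|k|)^s\|f\|_{L^2(k+Q)}\big)_{k\in\Z^d}\in\ell^p\Big\},\qquad1\le p\le\infty,\quad s\ge0.$$

\begin{theorem}\label{thm-amalgam}
Let $1\le r\le m$ and $\ell_1=\min\{m,\ r+\kappa\}$, where
$$\kappa=\begin{cases}\max\big\{\lfloor d/2\rfloor,\ \lceil d/(2s)\rceil-1\big\}&\text{if }s>d/p',\\ \infty&\text{if }s\le d/p'.\end{cases}$$
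For every list of $m$ frame generators in $W^p_s$ for a SIS of length $r$, and every $\ell\ge\ell_1$, almost every $A\in\C^{\ell\times m}$ is good. There is such a list that has no good matrix with fewer than $\ell_1$ rows.
\end{theorem}

\begin{proof}
The case $\ell\ge m$ is contained in Theorem \ref{thm-dim}. If $s>d/p'$ and $\ell\ge r+\kappa$, then $q=2(\ell-r+1)$ satisfies $q>d$ and $s\ge d/q$. The first assertion follows from Proposition \ref{prop-osc}(b), Lemma \ref{lem-cover} and Theorem \ref{thm-dim}.

For the second, let $n=\ell_1-r\le\kappa$. By Lemma \ref{lem-example}, it suffices to find a filling map $u:\T^d\to\C^{n+1}$ with $((1+|k|)^s|c_k(u)|)_k\in\ell^p$. If $s>d/p'$, then $2n\le d$ or $2ns<d$, and we use Proposition \ref{prop-fill}(a) or (b). If $s\le d/p'$ and $p=1$, then $s=0$ and (b) applies. If $s\le d/p'$ and $p>1$, use (c) with $\eta(t)=(2+t)^{-d}/\log(2+t)$. Then
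$$(1+|k|)^s|c_k(u)|\le\frac{C}{(1+|k|)^{d/p}\log(2+|k|)},$$
and the right hand side belongs to $\ell^p$.
\end{proof}

We end by showing that the regularity assumption in Theorem \ref{thm-main}(1) cannot simply be omitted.

\begin{example}
Let $1<p<2$. Put $t_0=0$, $t_{n+1}=e^{p't_n}$, and $w=e^{t_n}$ on $[t_n,t_{n+1})$. Since $t_{n+1}\ge2t_n$, for every $n\ge1$ we have
$$\int_{t_n}^{t_{n+1}}\frac{\log w(t)}{t^2}\,dt\ge\frac12,\qquad\int_{t_n\le|x|<t_{n+1}}w(|x|)^{-p'}dx\ge c\,t_{n+1}^{d-1}\ge c.$$
By the first inequality, $w$ satisfies \eqref{decay}. By the second, the argument given for item (3) with $p\ge2$ applies to this weight. So for all $1\le r\le m$ there are $m$ frame generators in $L^p_w$, for a SIS of length $r$, that have no good matrix with fewer than $m$ rows.
\hfill$\blacksquare$
\end{example}

\end{document}
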